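\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{{\mathscr A}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\HH}{{\mathbb H}}
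\newcommand{\tH}{\widetilde{\mathbb H}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cHom}{{\mathscr H}\!\mathit{om}}
\newcommand{\cExt}{{\mathscr E}\!\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\begin{center}
{\large\bf LIE ALGEBROID COHOMOLOGY AS A DERIVED FUNCTOR\\[5pt] WITHOUT LOCAL FREENESS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{quote}
\small {\sc Abstract.} We show that the Chevalley-Eilenberg-de Rham hypercohomology of a coherent Lie algebroid on a noetherian scheme is the derived functor of invariants if and only if the algebroid is locally free. The derived version of this cohomology is a derived functor for every Lie algebroid on a ringed space, on an enlarged category of representations. No enlargement is needed when the higher derived symmetric powers of the algebroid vanish, and no weaker assumption on the underlying sheaf suffices. For algebroids of projective dimension at most one on a Cohen-Macaulay scheme we obtain a numerical necessary and sufficient condition.
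\end{quote}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The Chevalley-Eilenberg complex of a Lie algebra over a field computes the right derived functors of the functor of invariants. Rinehart \cite{Rin} extended this to Lie-Rinehart algebras that are projective over their base ring, and Bruzzo \cite{Bru} proved the global version: if $\cL$ is a locally free Lie algebroid of finite rank on a noetherian separated scheme $X$ over a field, then
\begin{equation}\label{iso}
\HH^i(\cL;\cM)\simeq R^iI^{\cL}(\cM)
\end{equation}
for every representation $\cM$. Here $\HH^i$ is the hypercohomology of the Chevalley-Eilenberg-de Rham complex, and $I^\cL(\cM)$ is the space of invariant global sections of $\cM$. Local freeness excludes many natural examples, such as the K\"ahler forms of a singular Poisson variety and most singular foliations. In this paper we study what becomes of \eqref{iso} without it. We prove the following results, in every characteristic.

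\begin{enumerate}
\item[(A)] For a coherent Lie algebroid on a noetherian scheme, \eqref{iso} holds \emph{if and only if} $\cL$ is locally free. In all other cases the functors $\HH^i(\cL;-)$ cannot even be made into a $\delta$-functor (Theorem \ref{converse}). Thus any extension of \eqref{iso} to other coherent algebroids must modify the complex.
\item[(B)] Deriving the exterior powers in the complex gives groups $\tH^i(\cL;\cM)$, which equal $\HH^i(\cL;\cM)$ in the situation of \cite{Bru}. For \emph{every} Lie algebroid on a ringed space they are the derived functors of invariants on an abelian category containing the representations of $\cL$. Moreover
$$\tH^i(\cL;\cM)\simeq R^iI^\cL(\cM)$$
whenever the higher derived symmetric powers of $\cL$ vanish. This is the weakest possible assumption on the underlying sheaf (Theorem \ref{main}).
\item[(C)] If $X$ is Cohen-Macaulay and $\cL$ is coherent of projective dimension at most one, the last isomorphism holds if and only if, for every $x\in X$, the minimal number of relations of $\cL_x$ is at most $\dim\cO_{X,x}$ (Theorem \ref{pdone}). This decides the question for all singular foliations on smooth surfaces, and for the K\"ahler forms of all Poisson varieties that are local complete intersections.
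\end{enumerate}

The isomorphism \eqref{iso} was applied to extensions of Lie algebroids in \cite{ABR}, and Sarkar \cite{Sar} treated locally free algebroids of infinite rank on topological ringed spaces. For Lie algebras over a ring, Ivanov, Pavutnitskiy, Romanovskii and Zaikovskii \cite{IPRZ} showed that the various definitions of homology agree in the flat case, gave examples where they differ, and constructed a spectral sequence involving derived exterior powers. The groups $\tH^i$ are the sheaf version of the cohomology of Casas, Ladra and Pirashvili \cite{CLP}, who identified it with Rinehart's in the projective case. Related homotopical constructions appear in \cite{LLS,Nui}; in particular Nuiten uses the Poincar\'e-Birkhoff-Witt filtration to prove the homotopy invariance of enveloping algebras, and we use it in a similar way. As far as we know, the converse in (A), the comparison with $R^iI^\cL$ in (B) for algebroids that are not flat, and (C) are new.

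Section \ref{gen} fixes the notation and collects the results we quote. In Section \ref{derived} we prove (B). Section \ref{coherent} makes the hypothesis of (B) explicit for coherent sheaves, proves (C) and gives examples. Section \ref{necessary} contains the proof of (A), and an example showing that \eqref{iso} cannot be restored in general by passing to relative derived functors.

\section{Generalities on Lie algebroids}\label{gen}

Throughout, $\Bbbk$ is a field and $X$ is a topological space with a sheaf $\cO_X$ of commutative $\Bbbk$-algebras. All schemes are over $\Bbbk$.

\subsection{Lie algebroids and their representations}
A \emph{Lie algebroid} is an $\cO_X$-module $\cL$ which is also a sheaf of $\Bbbk$-Lie algebras, with an $\cO_X$-linear Lie morphism $a$ from $\cL$ to the $\Bbbk$-derivations of $\cO_X$, the anchor, such that $[s,ft]=f[s,t]+a(s)(f)\,t$. No finiteness is assumed unless stated. A \emph{representation} is an $\cO_X$-module $\cM$ with a Lie algebra action of $\cL$ such that
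$$(fs)m=f(sm),\qquad s(fm)=f(sm)+a(s)(f)\,m .$$
Representations are the left modules over the universal enveloping algebroid $\fU(\cL)$. They form an abelian category $\Rep(\cL)$ with enough injectives, and $I^\cL=\Hom_{\fU(\cL)}(\cO_X,-)$.

The \emph{Chevalley-Eilenberg-de Rham complex} is $\cC^p(\cL;\cM)=\cHom_{\cO_X}(\Lambda^p\cL,\cM)$, with
\begin{multline*}
(d\xi)(s_0,\dots,s_p)=\sum_i(-1)^i s_i\,\xi(\dots,\hat s_i,\dots)\\
+\sum_{i<j}(-1)^{i+j}\xi([s_i,s_j],\dots,\hat s_i,\dots,\hat s_j,\dots).
\end{multline*}
We write $C^\bullet(\cL;\cM)$ for its global sections and $\HH^i(\cL;\cM)$ for its hypercohomology. If $\cL$ is locally free of finite rank, this is the complex $\cM\otimes\Lambda^\bullet\cL^\ast$ of \cite{Bru}. It is obtained by applying $\cHom_{\fU(\cL)}(-,\cM)$ to the \emph{Rinehart complex} $\fU(\cL)\otimes_{\cO_X}\Lambda^\bullet\cL$, whose differential is
\begin{multline*}
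\partial(u\otimes s_0\wedge\dots\wedge s_p)=\sum_i(-1)^ius_i\otimes(\cdots\hat s_i\cdots)\\
+\sum_{i<j}(-1)^{i+j}u\otimes[s_i,s_j]\wedge(\cdots\hat s_i\cdots\hat s_j\cdots).
\end{multline*}

\subsection{Lie-Rinehart algebras}
When $X$ is a point with ring $A$, a Lie algebroid is a Lie-Rinehart algebra $L$ over $A$, and we denote its cohomology by $H^i(L;M)$. Every stalk $\cL_x$ is a Lie-Rinehart algebra over $\cO_{X,x}$, and $\fU(\cL)_x=\fU(\cL_x)$. Tensor products and Hom modules over $A$ of representations are representations. We filter $\fU(L)$ by the number of factors from $L$. If $L$ is projective over $A$, then by \cite[\S\S3--4]{Rin}:
\begin{enumerate}
\item[(R1)] the natural map $\Sym_AL\to\gr\fU(L)$ is an isomorphism;
\item[(R2)] the Rinehart complex is a projective resolution of the $\fU(L)$-module $A$.
\end{enumerate}

An ideal $\fa\subset A$ is \emph{invariant} if $a(L)(\fa)\subset\fa$. Then $L/\fa L$ is a Lie-Rinehart algebra over $A/\fa$. Its representations are the representations of $L$ killed by $\fa$, and on these the two algebras have the same cochain complex. If $A$ is local, the sum $\fn$ of all proper invariant ideals is the largest proper invariant ideal.

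\begin{lemma}\label{free}
Let $A$ be local and let $E$ be a finitely generated $A/\fn$-module. Assume that for every $s\in L$ there is an additive map $D_s\colon E\to E$ with $D_s(fe)=fD_s(e)+a(s)(f)e$. Then $E$ is free over $A/\fn$. In particular, $L/\fn L$ is free if $L$ is finitely generated.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be minimal generators. The coefficients of all relations $\sum f_ie_i=0$ generate a proper ideal $J\subset A/\fn$. Write $D_se_i=\sum c_{ij}e_j$. Applying $D_s$ to a relation gives $a(s)(f_j)+\sum_if_ic_{ij}\in J$. So $J$ is invariant, and hence zero.
\end{proof}

\subsection{Derived symmetric and exterior powers}
For an $\cO_X$-module $\cE$ with a simplicial flat resolution $\cE_\bullet$, the complexes $\LL\Sym^n\cE$ and $\LL\Lambda^n\cE$ are those associated with $\Sym^n\cE_\bullet$ and $\Lambda^n\cE_\bullet$. Up to quasi-isomorphism they do not depend on the resolution \cite[I.4.2.2]{Ill}. We write $\pi_j$ for the homology of a simplicial module, and $\LL_j\Sym\cE=\pi_j\Sym\cE_\bullet$.

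\begin{defin}
The sheaf $\cE$ is \emph{Sym-acyclic} if $\LL_j\Sym\cE=0$ for all $j>0$.
\end{defin}

Flat modules are Sym-acyclic. Identifying complexes of modules over a ring $A$ with simplicial modules by the Dold-Kan correspondence, we have the following facts.
\begin{enumerate}
\item[(D1)] For $V$ free, $\Sym^n(V[1])\simeq(\Lambda^nV)[n]$, $\Lambda^n(V[1])\simeq(\Gamma^nV)[n]$ and $\Sym^n(V[2])\simeq(\Gamma^nV)[2n]$, where $\Gamma^n$ is the divided power \cite[I.4.3.2.1]{Ill}.
\item[(D2)] If $F_\bullet$ is a bounded complex of finite free modules, the normalized complex of $\Sym^nF_\bullet$ is a bounded complex of finite projective modules \cite[4.23]{DP}.
\item[(D3)] If $0\to F_1\to F_0\to E\to0$ is a finite free resolution, then $\LL\Sym E$ is computed by the Koszul complex $\Sym F_0\otimes\Lambda^\bullet F_1$. Indeed, the associated simplicial module is $E_q=F_0\oplus F_1^{q}$, and $\Sym E_\bullet$ is the bar construction computing $\Tor^{\Sym F_1}(\Sym F_0,A)$.
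\end{enumerate}

\section{Cohomology as derived functor}\label{derived}

\subsection{The derived complex}
For a Lie algebroid $\cL$, the sheaf $T\cL=\cO_X\otimes_\Bbbk\cL$ is a Lie algebroid with anchor $f\otimes s\mapsto fa(s)$ and bracket
$$[f\otimes s,g\otimes t]=fg\otimes[s,t]+fa(s)(g)\otimes t-ga(t)(f)\otimes s .$$
As in \cite{CLP}, the algebroids $\cL_q=T^{q+1}\cL$ form a simplicial Lie algebroid $\cL_\bullet$ augmented to $\cL$. Its underlying simplicial module is the bar resolution of $\cL$. Since $\Bbbk$ is a field, every $\cL_q$ has free stalks.

A \emph{representation of $\cL_\bullet$} is a cosimplicial $\cO_X$-module $\cM^\bullet$ with an action of $\cL_q$ on each $\cM^q$. We require that for every $\alpha\colon[q]\to[q']$ the map $\cM^q\to\cM^{q'}$ be $\cL_{q'}$-linear, where $\cL_{q'}$ acts on $\cM^q$ through $\alpha^\ast\colon\cL_{q'}\to\cL_q$. These objects form an abelian category $\Rep(\cL_\bullet)$. Taking constant cosimplicial objects gives an exact, fully faithful functor $\Rep(\cL)\to\Rep(\cL_\bullet)$, and $I^\cL$ extends to the functor
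$$I^{\cL_\bullet}(\cM^\bullet)=\Hom(\cO_X,\cM^\bullet)=\ker\big(I^{\cL_0}(\cM^0)\rightrightarrows I^{\cL_1}(\cM^1)\big).$$

Let $\cG^\bullet\cM$ be the Godement resolution of $\cM$. It inherits any module structure of $\cM$. Its terms have the form $\cG^n\cM=\prod_xi_{x\ast}N^n_x$, where $i_{x\ast}$ denotes the skyscraper sheaf at $x$ and $N^n_x$ is an exact functor of $\cM$. We define
$$\tH^i(\cL;\cM^\bullet)=H^i\Tot\big(C^p(\cL_q;\cG^n\cM^q)\big)_{p,q,n\ge0}.$$
When $X$ is a point and $\cM^\bullet$ is constant, this is the cohomology defined in \cite{CLP}.

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\cL$ be any Lie algebroid on $X$.
\begin{enumerate}
\item The category $\Rep(\cL_\bullet)$ has enough injectives, and the functors $\tH^i(\cL;-)$ are the right derived functors of $I^{\cL_\bullet}$.
\item For $\cM\in\Rep(\cL)$ there is a spectral sequence
$$E_1^{pq}=\Ext^q_{\cO_X}(\LL\Lambda^p\cL,\cM)\Rightarrow\tH^{p+q}(\cL;\cM).$$
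If $\cL$ is flat and $\cExt^q_{\cO_X}(\Lambda^p\cL,\cM)=0$ for all $p$ and all $q>0$, then $\tH^i(\cL;\cM)\simeq\HH^i(\cL;\cM)$. This holds for all $\cM$ if $\cL$ is locally free of finite rank.
\item Let $m\ge1$, and assume $\LL_j\Sym\cL=0$ for $0<j<m$. Then the natural morphism $R^iI^\cL\to\tH^i(\cL;-)$ of functors on $\Rep(\cL)$ is an isomorphism for $i\le m$ and is injective for $i=m+1$. In particular, if $\cL$ is Sym-acyclic, then
$$R^iI^\cL\simeq\tH^i(\cL;-)\qquad\text{for all }i\ge0.$$
\item Conversely, if the bracket and the anchor of $\cL$ vanish and $R^iI^\cL\simeq\tH^i(\cL;-)$ for $i\le m$, then $\LL_j\Sym\cL=0$ for $0<j<m$.
\end{enumerate}
\end{thm}

Parts (2) and (3) contain the theorem of \cite{Bru}. Every $\cO_X$-module is a Lie algebroid with zero bracket and anchor. So (3) and (4) say that a sheaf is Sym-acyclic exactly when the isomorphism in (3) holds for all Lie algebroid structures on it. The proof uses two lemmas, which are proved afterwards.

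\begin{proof}
(1) We follow the usual argument for sheaves on simplicial spaces \cite[\S5]{Del}. We have
$$C^p(\cL_q;\cG^n\cM^q)=\prod_x\Hom_{\cO_{X,x}}(\Lambda^p\cL_{q,x},N^n_x),$$
which is exact in $\cM^\bullet$ because $\cL_{q,x}$ is free. So $\tH^\bullet(\cL;-)$ is an exact $\delta$-functor. By (R2) and Lemma \ref{godement}, for fixed $q$ the double complex $C^\bullet(\cL_q;\cG^\bullet\cM^q)$ computes $R^\bullet I^{\cL_q}(\cM^q)$. This gives a spectral sequence
\begin{equation}\label{ss}
E_1^{qi}=R^iI^{\cL_q}(\cM^q)\Rightarrow\tH^{q+i}(\cL;\cM^\bullet).
\end{equation}
In particular $\tH^0=I^{\cL_\bullet}$.

The exact functor $\cM^\bullet\mapsto\cM^n$ has a right adjoint $\Phi_n$, given by
$$(\Phi_n\cN)^q=\prod_{\alpha\colon[q]\to[n]}\cHom_{\fU(\cL_n)}(\fU(\cL_q),\cN),$$
where $\fU(\cL_n)$ acts on $\fU(\cL_q)$ through $\alpha^\ast$. Choose embeddings of each $\cM^n$ into an injective $\cN_n\in\Rep(\cL_n)$. Then $\cM^\bullet$ embeds into the injective object $\prod_n\Phi_n\cN_n$. The $q$-th term of this object is injective in $\Rep(\cL_q)$, because coinduction preserves injectives. So its spectral sequence \eqref{ss} is concentrated in the row $i=0$. This row is the product over $n$ of the cochain complexes of the simplex $\Delta^n$ with coefficients in $I^{\cL_n}(\cN_n)$, and is exact in positive degrees. Hence $\tH^i$ is effaceable for $i>0$, and (1) follows from \cite[Prop.~2.2.1]{Toh}.

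(2) Filter the total complex by $p$, and apply Lemma \ref{godement} to the complex of $\cO_X$-modules $\Lambda^p\cL_\bullet$. This gives the spectral sequence. The same lemma, applied to all open subsets, shows that the complex of flasque sheaves $\Tot\cHom_{\cO_X}(\Lambda^p\cL_\bullet,\cG^\bullet\cM)$ represents $R\cHom_{\cO_X}(\LL\Lambda^p\cL,\cM)$. Under the stated assumptions it is therefore a resolution of $\cC^p(\cL;\cM)$, so the total complex computes $\HH^\bullet(\cL;\cM)$.

(3) Extend scalars in the Rinehart complexes of the $\cL_q$ along $\fU(\cL_q)\to\fU(\cL)$, and put
$$\cK=\Tot\big(\fU(\cL)\otimes_{\cO_X}\Lambda^p\cL_q\big)_{p,q\ge0}.$$
This is a complex of $\fU(\cL)$-modules with free stalks. Lemma \ref{godement} gives $\tH^i(\cL;\cM)=\Ext^i_{\fU(\cL)}(\cK,\cM)$, and hence a spectral sequence
\begin{equation}\label{ss2}
E_2^{pq}=\Ext^p_{\fU(\cL)}(\cH_q(\cK),\cM)\Rightarrow\tH^{p+q}(\cL;\cM).
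\end{equation}
Since $\cH_0(\cK)=\cO_X$, its bottom row is $R^pI^\cL(\cM)$. It thus suffices to show that $\cH_q(\cK)=0$ for $0<q\le m$.

Fix $x\in X$, and write $A$, $L$, $L_\bullet$, $K$ for the stalks of $\cO_X$, $\cL$, $\cL_\bullet$, $\cK$. Put $U=\fU(L)$ and $U_\bullet=\fU(L_\bullet)$. By (R1), the simplicial module $U_\bullet$ has an exhaustive increasing filtration with quotients $\Sym^nL_\bullet$, $n\ge0$. Hence $\pi_jU_\bullet=0$ for $0<j<m$, and Lemma \ref{stalk} gives the required vanishing.

(4) For injective $\cM$, the spectral sequence \eqref{ss2} gives
\begin{equation}\label{inj}
\tH^i(\cL;\cM)=\Hom_{\fU(\cL)}(\cH_i(\cK),\cM).
\end{equation}
So the assumption forces $\cH_i(\cK)=0$ for $0<i\le m$. In the present case $U_\bullet=\Sym L_\bullet$ at every point. Suppose that $\pi_jU_\bullet\ne0$ for some $0<j<m$, and take the least such $j$. Then $\pi_jU_\bullet$ is a nonzero graded $\Sym L$-module in nonnegative degrees, so $\pi_jU_\bullet\neq(\pi_jU_\bullet)L$. By Lemma \ref{stalk}, $H_{j+1}(K)\ne0$, a contradiction.
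\end{proof}

\begin{lemma}\label{godement}
Let $\cA$ be a sheaf of rings, and $\cP_\bullet$ a complex of $\cA$-modules with projective stalks, in nonnegative homological degrees. For every $\cA$-module $\cM$, the complex $\Tot\Hom_\cA(\cP_\bullet,\cG^\bullet\cM)$ computes $\Ext^\bullet_\cA(\cP_\bullet,\cM)$.
\end{lemma}

\begin{proof}
The functor $(N_x)_{x\in X}\mapsto\prod_xi_{x\ast}N_x$ is exact, and is right adjoint to the exact functor of taking stalks. Hence
$$\Ext^i_\cA(\cP_j,\cG^n\cM)=\prod_x\Ext^i_{\cA_x}(\cP_{j,x},N^n_x)=0\qquad(i>0).$$
So $\cG^\bullet\cM$ may be used in place of an injective resolution.
\end{proof}

\begin{lemma}\label{stalk}
With the notation of the proof of Theorem \ref{main}, let $N_\bullet=\ker(U_\bullet\to U)$ and $D=\Tot(N_q\otimes_A\Lambda^pL_q)_{p,q\ge0}$. Then $H_{i+1}(K)\simeq H_i(D)$ for $i\ge0$. If $m\ge1$ and $\pi_jU_\bullet=0$ for $0<j<m$, then $H_i(K)=0$ for $0<i\le m$, and
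$$H_{m+1}(K)\simeq\pi_mU_\bullet/(\pi_mU_\bullet)L.$$
\end{lemma}

\begin{proof}
As the $L_q$ are free, there is an exact sequence of complexes
$$0\to D\to\Tot(U_q\otimes_A\Lambda^pL_q)\to K\to0 .$$
By (R2) the middle complex is a resolution of $A$, and $H_0(K)=A$. This proves the first claim.

The image of $d_0-d_1\colon U_1\to U_0$ is an ideal, since $d_0$ and $d_1$ have a common section. It contains $\ker(L_0\to L)$, which generates $\ker(U_0\to U)$. Hence $\pi_0U_\bullet=U$. It follows that $\pi_0N_\bullet=0$, and $\pi_jN_\bullet=\pi_jU_\bullet$ for $j>0$.

Under our assumption, the Eilenberg-Zilber theorem and the K\"unneth spectral sequence show that $\pi_j(N_\bullet\otimes_A\Lambda^pL_\bullet)$ is zero for $j<m$, and equals $\pi_mN_\bullet\otimes_A\Lambda^pL$ for $j=m$. Filtering $D$ by $p$, we find that $H_j(D)=0$ for $j<m$, and that $H_m(D)$ is the cokernel of the multiplication $\pi_mN_\bullet\otimes_AL\to\pi_mN_\bullet$.
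\end{proof}

\section{Coherent Lie algebroids}\label{coherent}

In this section $X$ is a locally noetherian scheme. For a coherent sheaf $\cE$ we denote by
$$b_\cE(x)=\dim_{\kappa(x)}\Tor_1^{\cO_{X,x}}(\cE_x,\kappa(x))$$
the minimal number of relations of $\cE_x$.

\subsection{Sym-acyclic sheaves}
The next criterion is a variant of classical results on symmetric powers \cite{Avr,Wey}. It applies to every coherent sheaf on a regular scheme.

\begin{prop}\label{criterion}
A coherent sheaf $\cE$ whose stalks have finite projective dimension is Sym-acyclic if and only if $\pd\cE_x\le1$ and $b_\cE(x)\le\depth\cO_{X,x}$ for all $x\in X$.
\end{prop}

\begin{proof}
Let $\cE$ be Sym-acyclic. Let $F_\bullet$ be the minimal free resolution of $\cE_x$, and put $V_i=F_i\otimes\kappa(x)$. By (D2), $\Sym^nF_\bullet$ gives a finite projective resolution of $\Sym^n\cE_x$. By the Auslander-Buchsbaum formula,
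$$\pi_j\Sym^n(F_\bullet\otimes\kappa(x))=\Tor_j(\Sym^n\cE_x,\kappa(x))=0\qquad\text{for }j>\depth\cO_{X,x}.$$
Each $V_i[i]$ is a retract of $F_\bullet\otimes\kappa(x)$. So, by (D1), $\Gamma^nV_2$ is a summand of $\Tor_{2n}$, and $\Lambda^nV_1$ is a summand of $\Tor_n$. Letting $n$ vary, we get $V_2=0$ and $\dim V_1\le\depth\cO_{X,x}$.

Conversely, assume the two conditions, and suppose that $\LL\Sym^n\cE$ has higher homology for some $n$. Let $x$ be a generic point of the support of that homology. By (D3), the stalk of $\LL\Sym^n\cE$ at $x$ is represented by a complex of finite free modules of length at most $b_\cE(x)\le\depth\cO_{X,x}$, whose higher homology has finite length. By the acyclicity lemma \cite[Lemme 1.8]{PS} this homology is zero, a contradiction.
\end{proof}

\subsection{Projective dimension one}
Here the converse to Theorem \ref{main}(3) holds whatever the bracket and the anchor are. The graded Nakayama lemma used in part (4) is no longer available. We replace it by an asymptotic Euler characteristic, in the spirit of the invariant studied in \cite{Dao}.

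\begin{thm}\label{pdone}
Let $X$ be Cohen-Macaulay, and let $\cL$ be a coherent Lie algebroid with $\pd\cL_x\le1$ for all $x$. The following are equivalent:
\begin{enumerate}
\item $R^iI^\cL\simeq\tH^i(\cL;-)$ on $\Rep(\cL)$ for all $i$;
\item $\cL$ is Sym-acyclic;
\item $b_\cL(x)\le\dim\cO_{X,x}$ for all $x\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
We already know that (3) is equivalent to (2), and that (2) implies (1). Suppose that (3) fails. Choose $x$ with $b=b_\cL(x)>d=\dim\cO_{X,x}$ and $d$ minimal, and use the notation of Lemma \ref{stalk} at $x$. By that lemma and \eqref{inj}, it suffices to show that $D$ is not exact.

Let $\fm$ be the maximal ideal of $A$, and $0\to F_1\to F_0\to L\to0$ the minimal resolution of $L$. Put $S=\Sym F_0=A[t_1,\dots,t_r]$ and $\mathfrak P=\fm S$. A basis of $F_1$ gives linear forms $\ell_1,\dots,\ell_b\in\mathfrak P$. By the choice of $x$ and Proposition \ref{criterion}, $L$ is Sym-acyclic on the punctured spectrum of $A$. So the Koszul homology modules $H_j(\ell;S)$, $j>0$, are killed by a power of $\fm$. Let $E_q=F_0\oplus F_1^q$ be the simplicial resolution of (D3), and choose a homotopy equivalence $E_\bullet\to L_\bullet$ over $L$. It makes $\Sym L_\bullet$ a simplicial $S$-algebra.

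\smallskip
\emph{Step 1: a nonzero Euler characteristic.} Give $N_\bullet$ the filtration induced from $U_\bullet$. Then $\gr N_\bullet=\ker(\Sym L_\bullet\to\gr U)$, and the modules $W_j=\pi_j\gr N_\bullet$ are
$$W_0=\ker(\Sym L\to\gr U),\qquad W_j=H_j(\ell;S)\quad(j>0).$$
They are finitely generated graded $S$-modules, zero for $j>b$. The degree $n$ part of $W_0$ is the image of the connecting map $\pi_1(U_\bullet/U_{\bullet,\le n})\to\Sym^nL$. The source is $\fm$-power torsion as a left $A$-module, because all the modules $\pi_1\Sym^{n'}L_\bullet$ are. Thus all the $W_j$ are killed by a power of $\fm$.

Write $e(W)$ for the length of $W_{\mathfrak P}$. We claim that $e(S/(\ell))$ is finite. Indeed, a prime $\mathfrak Q\subsetneq\mathfrak P$ lies over the punctured spectrum of $A$. If it contained the $\ell_i$, they would form a regular sequence in $S_{\mathfrak Q}$, giving $b\le\dim S_{\mathfrak Q}<d$. Now $b>d=\dim S_{\mathfrak P}$, so Serre's theorem on Koszul Euler characteristics \cite[Ch.~IV, A.3]{Ser} gives $\sum_{j\ge0}(-1)^je(H_j(\ell;S))=0$. Therefore
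$$\chi:=\sum_j(-1)^je(W_j)=-e(\gr U).$$
By Lemma \ref{free} and (R1), $\gr U$ maps onto $\gr\fU(L/\fn L)=(A/\fn)[t_1,\dots,t_r]$, and hence onto $S/\mathfrak P$. So $\chi\ne0$.

Let $Y=\Tot(\gr N_\bullet\otimes_A\Lambda^\bullet F_0)$ be the Koszul complex of $t_1,\dots,t_r$ on $\gr N_\bullet$. It is the direct sum of subcomplexes $Y_n$, where $F_0$ has weight one. Each $W_j$ has Koszul homology of finite length, with Euler characteristic $e(W_j)$. To see this, reduce by additivity to graded $(A/\fm)[t]$-modules, and take a finite graded free resolution. It follows that $H_\bullet(Y)$ has finite total length, and Euler characteristic $\chi$.

\smallskip
\emph{Step 2: growth of the graded complex.} Filter $D$ by the subcomplexes of left $A$-modules
$$D_{\le n}=\Tot(N_{q,\le n-p}\otimes_A\Lambda^pL_q).$$
Then $\gr D=\Tot(\gr N_\bullet\otimes_A\Lambda^\bullet L_\bullet)$, with the Koszul differential in the exterior direction. Up to quasi-isomorphism we may replace $\Lambda^\bullet L_\bullet$ here by $\Lambda^\bullet E_\bullet$. Filter $\Lambda^pE_\bullet$ by the images of $\Lambda^{p-m}F_0\otimes\Lambda^mE_\bullet$. The quotients are $\Lambda^{p-m}F_0\otimes\Lambda^m(F_1[1])$, and the Koszul differential respects this filtration. By (D1), $\gr_nD$ is therefore quasi-isomorphic to a complex with a finite filtration whose quotients are quasi-isomorphic to
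$$Y_{n-m}\otimes_A(\Gamma^mF_1)[2m],\qquad0\le m\le n .$$
Only finitely many $Y_{n'}$ have homology, and $\rk\Gamma^mF_1=\binom{m+b-1}{b-1}$. So there is a constant $c$ such that:
\begin{enumerate}
\item[(a)] $H_i(\gr_nD)=0$ unless $|i-2n|\le c$;
\item[(b)] the total length of $H_\bullet(\gr_nD)$ is $O(n^{b-1})$;
\item[(c)] the Euler characteristic of $\gr_nD$ is $\chi\,n^{b-1}/(b-1)!+O(n^{b-2})$.
\end{enumerate}

\smallskip
\emph{Step 3: conclusion.} By (c), the Euler characteristic of $D_{\le n}$ is asymptotic to $\chi\,n^b/b!$. Suppose that $D$ is exact. Then $H_i(D_{\le n})\simeq H_{i+1}(D/D_{\le n})$, which by (a) vanishes for $i<2n-c$. In degrees $i\ge2n-c$, again by (a), only the quotients $\gr_{n'}D$ with $n-c\le n'\le n$ contribute to $H_i(D_{\le n})$. By (b), the total length of $H_\bullet(D_{\le n})$ is then $O(n^{b-1})$. This contradicts $\chi\ne0$.
\end{proof}

\begin{remark}
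Without the assumptions of Theorem \ref{pdone}, we do not know whether (1) can hold for some particular nonabelian Lie algebroid which is not Sym-acyclic.
\end{remark}

\subsection{Examples}

\begin{example}
Suppose that $\cL$ locally has a resolution $0\to\cO_X\to\cO_X^r\to\cL\to0$. Then $b_\cL(x)\le1$, and $b_\cL(x)=1$ forces $\depth\cO_{X,x}\ge1$. So $\cL$ is Sym-acyclic. An instance is the foliation of $\mathbb A^3$ generated by the fields $x_i\partial_j-x_j\partial_i$.
\end{example}

\begin{example}
A singular foliation on a smooth surface $X$ is a torsion-free coherent sheaf, so Theorem \ref{pdone} applies to it. Let $\cL=\fm_x^\nu\Theta_X$ be the sheaf of vector fields vanishing to order $\nu$ at a closed point $x$. Then $b_\cL(x)=2\nu$, so $R^\bullet I^\cL\simeq\tH^\bullet(\cL;-)$ exactly when $\nu\le1$.
\end{example}

\begin{example}
Let $X$ be a Poisson variety of dimension $n$ over an algebraically closed field, which is a local complete intersection, and let $\cL=\Omega^1_X$. The conormal sequence shows that $\pd\cL_x\le1$ and $b_\cL(x)=\dim(\cL_x\otimes\kappa(x))-n$. So condition (3) of Theorem \ref{pdone} says that the tangent scheme $\operatorname{Spec}\Sym\Omega^1_X$ has dimension $2n$. When it holds, Theorem \ref{main} gives a spectral sequence
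$$E_1^{pq}=\Ext^q_{\cO_X}(\LL\Lambda^p\Omega^1_X,\cM)\Rightarrow\Ext^{p+q}_{\fU(\Omega^1_X)}(\cO_X,\cM).$$
The condition holds for all hypersurfaces in smooth varieties; their enveloping algebras were studied in \cite{LOV}. In characteristic zero it also holds whenever $X$ has rational singularities, since the jet schemes of $X$ are then irreducible \cite{Mus}.
\end{example}

\section{Necessity of local freeness}\label{necessary}

\subsection{The converse theorem}
We now return to the ordinary Chevalley-Eilenberg-de Rham complex.

\begin{thm}\label{converse}
Let $\cL$ be a coherent Lie algebroid on a locally noetherian scheme or on a complex analytic space. The following are equivalent:
\begin{enumerate}
\item $\cL$ is locally free;
\item the functors $\HH^i(\cL;-)$ and $R^iI^\cL$ are isomorphic for all $i$;
\item there are connecting morphisms making $\HH^\bullet(\cL;-)$ an exact $\delta$-functor on $\Rep(\cL)$.
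\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main}, (1) implies (2), and (2) clearly implies (3). Assume (3), and suppose that $L=\cL_x$ is not free over the noetherian local ring $A=\cO_{X,x}$. The functor $i_{x\ast}\colon\Rep(L)\to\Rep(\cL)$ is exact, and $\cC^\bullet(\cL;i_{x\ast}M)=i_{x\ast}C^\bullet(L;M)$ is a complex of flasque sheaves. Hence $H^\bullet(L;-)$ is an exact $\delta$-functor too.

\smallskip
\emph{Step 1: reduction to a square-zero ideal.} Let $\fn$ be the largest proper invariant ideal of $A$, and put $R=A/\fn$ and $\fg=L/\fn L$. Take a minimal presentation
$$0\to Z\to F\to L\to0$$
with $F$ free. By Lemma \ref{free}, $\fg$ is free over $R$, so $0\ne Z\subset\fn F$. By Krull's intersection theorem there is $\nu\ge1$ with $Z\subset\fn^\nu F$ and $Z\not\subset\fn^{\nu+1}F$. We replace $A$, $L$, $F$ by their reductions modulo $\fn^{\nu+1}$, and $Z$ by its image. With $\fa=\fn^\nu$ we then have
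$$\fn\fa=0,\qquad0\ne Z\subset\fa F=\fa\otimes_R\fg .$$
In particular $\bar L=L/\fa L$ is free over $\bar A=A/\fa$.

\smallskip
\emph{Step 2: the relations determine an ideal of $\fg$.} By Lemma \ref{free}, $\fa$ has an $R$-basis $(f_\alpha)$. Write each $z\in Z$ as $\sum f_\alpha\otimes z_\alpha$, and let $\fh\ne0$ be the $R$-submodule of $\fg$ spanned by all the $z_\alpha$. Lift $z_\alpha$ to $s_\alpha\in L$, so that $\sum f_\alpha s_\alpha=0$ in $L$.

Applying the anchor gives $\sum f_\alpha\,a(s_\alpha)(g)=0$ for all $g\in A$, so $a(s_\alpha)(g)\in\fn$. Thus $\fh$ acts trivially on $R$. Taking the bracket with $t\in L$ gives
$$\sum a(t)(f_\alpha)\otimes z_\alpha+\sum f_\alpha\otimes[t,z_\alpha]\in Z\subset\fa\otimes_R\fh ,$$
so $[t,z_\alpha]\in\fh$. Thus $\fh$ is a Lie ideal with zero anchor, and $\fq=\fg/\fh$ is a Lie-Rinehart algebra over $R$. By Lemma \ref{free}, both $\fh$ and $\fq$ are free.

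\smallskip
\emph{Step 3: an extension with no long exact sequence.} Put $M''=\fU(\bar L)$ and $V=\fU(\fq)$. By (R1) they are free over $\bar A$ and $R$ respectively. Let $\pi\colon M''\to V$ be the natural surjection. Choose an embedding $\iota$ of the representation $\fa\otimes_RV$ into an injective object $M'$ of $\Rep(\bar L)$. Lemma \ref{extension} below provides an exact sequence
$$0\to M'\to M\to M''\to0$$
in $\Rep(L)$ such that
\begin{equation}\label{mult}
fm=\iota(f\otimes\pi(\bar m))\qquad\text{for }f\in\fa,\ m\in M,
\end{equation}
where $\bar m$ is the image of $m$ in $M''$.

Let $B$ be the image of $C^\bullet(L;M)\to C^\bullet(L;M'')$, and let $Q$ be the cokernel. By (R2), $H^i(L;M')=H^i(\bar L;M')=0$ for $i>0$. So $H^i(L;M)\to H^i(B)$ is bijective for $i>0$. The $\delta$-functor property shows that $H^i(L;M)\to H^i(L;M'')$ is also bijective for $i>0$. Therefore
\begin{equation}\label{acyclic}
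H^i(Q)=0\qquad(i>0).
\end{equation}

We now compute $Q$. We have $C^p(L;M'')=\Hom_A(\Lambda^pF,M'')$. Given $\xi$ in this module, lift it to $\tilde\xi\colon\Lambda^pF\to M$. For $z\in Z$ and $w\in\Lambda^{p-1}F$, formula \eqref{mult} gives
$$\tilde\xi(z\wedge w)=\iota\Big(\sum f_\alpha\otimes(\pi\xi)(z_\alpha\wedge w)\Big),$$
whatever the lift. Since $\Lambda^pL=\Lambda^pF/(Z\wedge\Lambda^{p-1}F)$, it follows that $\xi\in B$ if and only if the cochain $\pi\xi\in C^p(\fg;V)$ vanishes whenever one argument is in $\fh$. The morphism of complexes $\xi\mapsto\pi\xi$ is onto $C^\bullet(\fg;V)$. Hence
$$Q\simeq C^\bullet(\fg;V)/C^\bullet(\fq;V).$$
By Lemma \ref{nonzero} below, this contradicts \eqref{acyclic}.
\end{proof}

\begin{lemma}\label{extension}
There is an extension $M$ of $M''$ by $M'$ in $\Rep(L)$ satisfying \eqref{mult}.
\end{lemma}

\begin{proof}
Let $P$ be a free $A$-module with $P/\fa P=M''$, so that $\fa P=\fa\otimes_AM''$. Define the $A$-module $M$ as the pushout of $0\to\fa P\to P\to M''\to0$ along $\psi=\iota\circ(1\otimes\pi)\colon\fa P\to M'$. Then \eqref{mult} holds.

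Let $(e_i)$ be a basis of $F$, which acts on $A$, $M'$ and $M''$ through $L$. Using a basis of $P$, lift the action of $e_i$ on $M''$ to a $\Bbbk$-linear operator on $P$ satisfying the Leibniz rule. On $\fa P$ this operator is the tensor product action, so it is compatible with $\psi$. Together with the action of $e_i$ on $M'$, it therefore defines an operator $\nabla_i$ on $M$. Put $\nabla_{\sum g_ie_i}=\sum g_i\nabla_i$. For $z\in Z$, formula \eqref{mult} gives
$$\nabla_zm=\iota\Big(\sum f_\alpha\otimes z_\alpha\pi(\bar m)\Big)=0,$$
because $\fh$ acts trivially on $V$. So $\nabla_s$ is defined for $s\in L$. It is $A$-linear in $s$, satisfies the Leibniz rule, and induces the given actions on $M'$ and $M''$.

The curvature $\Omega(s,t)=[\nabla_s,\nabla_t]-\nabla_{[s,t]}$ is thus an alternating $A$-bilinear form with values in $H=\Hom_{\bar A}(M'',M')$. By the Bianchi identity it is a cocycle in $C^2(L;H)=C^2(\bar L;H)$. The functor $\Hom_{\bar A}(M'',-)$ on $\Rep(\bar L)$ is right adjoint to the exact functor $-\otimes_{\bar A}M''$, so $H$ is injective. By (R2), $\Omega=d\theta$ for some $\theta\in C^1(\bar L;H)$. Any two elements of $H$ compose to zero as endomorphisms of $M$. Hence $\nabla-\theta$ has curvature $\Omega-d\theta=0$, and gives the required action.
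\end{proof}

\begin{lemma}\label{nonzero}
The complex $C^\bullet(\fg;V)/C^\bullet(\fq;V)$ has nonzero cohomology in some positive degree.
\end{lemma}

\begin{proof}
Consider the Hochschild-Serre filtration of $C^\bullet(\fg;V)$ defined by $\fh$ (see \cite{HS} and \cite[\S4.2]{Bru}). The subcomplex $C^\bullet(\fq;V)$ accounts for the bottom row of $E_0$. The differential $d_0$ vanishes on this row, because $\fh$ acts trivially on $V$. So the spectral sequence of the quotient complex has $E_2^{i0}=0$ and, as $V$ is free over $R$,
$$E_2^{ij}=H^i\big(\fq;H^j(\fh;R)\otimes_RV\big)\qquad(j>0).$$

The differential $C^0(\fh;R)\to C^1(\fh;R)$ is zero. The positive degree part of $C^\bullet(\fh;R)$ is a finite complex of finite free $R$-modules, and its Euler characteristic is $-1$ because $\fh\ne0$. So it is not exact, and there is a largest $j>0$ such that $W=H^j(\fh;R)\ne0$. Let $s=\rk\fq$. The term $E_2^{sj}$ lies in the top corner of the spectral sequence and survives. It remains to show that $H^s(\fq;W\otimes_RV)\ne0$.

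Filter the cochains of degree $i$ by the submodules $C^i(\fq;W\otimes_RV_{\le n+i})$, $n\in\mathbb Z$. This filtration of the complex is exhaustive and bounded below. By (R1), the graded complex is the Koszul complex $W\otimes_R\Lambda^\bullet\fq^\ast\otimes_R\Sym\fq$, whose only cohomology is $W$, in degree $s$. Hence $H^s(\fq;W\otimes_RV)\simeq W\ne0$.
\end{proof}

\subsection{Failure of effaceability}
The functors $H^i(L;-)$ always have long exact sequences for extensions that split over $A$. One might therefore hope that they are relative derived functors. The following example rules this out in general, for any choice of admissible monomorphisms.

\begin{example}
Let $\fg$ be the Heisenberg algebra, with $[e_1,e_2]=e_3$ and $e_3$ central. Let $A=\Bbbk\oplus\fm$, where $\fm^2=0$ and $\fm$ is a copy of the adjoint representation, with basis $x_1,x_2,x_3$. The elements $x_i\otimes e_i$ and $x_i\otimes e_j+x_j\otimes e_i$ span an ideal with zero anchor in the Lie-Rinehart algebra $A\otimes_\Bbbk\fg$. Let $L$ be the quotient.

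The dual $M=\Hom_\Bbbk(A,\Bbbk)$, with the contragredient action, is a representation of $L$. Let $v,y_1,y_2,y_3$ be the basis dual to $1,x_1,x_2,x_3$, so that $x_iy_j=\delta_{ij}v$. The formulas
$$\omega(e_1,e_2)=y_3,\qquad\omega(e_2,e_3)=y_1,\qquad\omega(e_3,e_1)=y_2$$
respect the relations of $L$, because $x_i\,\omega(e_j,e_l)$ is alternating in $i,j,l$. They define a cocycle, because $e_iy_i=0$ for each $i$. Note that $x_3\,\omega(e_1,e_2)=v\ne0$.

Now let $N$ be any representation, $\phi\in C^1(L;N)$, and $\phi_i=\phi(e_i)$. Put $n=x_1\phi_2=-x_2\phi_1$. The relations $x_1e_1=x_2e_2=0$ give $e_1n=e_2n=0$, and so $e_3n=0$. On the other hand,
$$e_3n=x_1e_3\phi_2=-x_3e_1\phi_2,\qquad e_3n=-x_2e_3\phi_1=x_3e_2\phi_1 .$$
Since also $x_3\phi_3=0$, we obtain
$$x_3\,(d\phi)(e_1,e_2)=x_3(e_1\phi_2-e_2\phi_1-\phi_3)=0 .$$
So the class of $\omega$ remains nonzero in $H^2(L;N)$ for every representation $N$ containing $M$. Thus $H^2(L;-)$ is not effaceable, in any characteristic.
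\end{example}

\end{document}
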